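\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,tikz-cd}
\usepackage[margin=1.3in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ntn}[thm]{Notation}
\newtheorem{cnv}[thm]{Convention}
\newtheorem{cnstr}[thm]{Construction}

\newcommand{\bS}{\mathbb{S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\MO}{\mathrm{MO}}
\newcommand{\BO}{\mathrm{BO}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Tot}{\operatorname{Tot}}
\newcommand{\Prim}{\operatorname{Prim}}
\newcommand{\fib}{\operatorname{fib}}
\newcommand{\coker}{\operatorname{coker}}

\title[Boundaries of highly connected manifolds]{A short proof of the boundary theorem for highly connected, almost closed manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

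\begin{document}

\begin{abstract}
Burklund, Hahn and Senger proved that, for $k>232$ and $0\le d\le 3$, a homotopy sphere bounding a $(k-1)$-connected $(2k+d)$-manifold bounds a parallelizable manifold. We give a short proof, valid for $k\ge 137$, which needs neither synthetic spectra nor any new vanishing line.

A Mayer--Vietoris argument reduces the theorem to killing certain classes in a smash product of spectra over the sphere. At the prime $2$ we kill them with a stage of the Adams tower, and conclude by theorems of Bruner and of Davis--Mahowald. At odd primes we kill them with a connective cover of the image of $J$ spectrum, and Adams filtration plays no role.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\Theta_m$ be the group of homotopy spheres of dimension $m\ge5$. A homotopy sphere can be framed, and its framed bordism class is well defined modulo the image of $J$. Kervaire and Milnor \cite{KM} showed that the resulting homomorphism
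\[\Theta_m\to\coker(J)_m\]
has kernel $\mathrm{bP}_{m+1}$, the group of homotopy spheres that bound parallelizable manifolds. Call a compact, smooth, oriented manifold \emph{almost closed} when its boundary is a homotopy sphere. This paper gives a new proof of the following theorem, which for $k>232$ is the main result of Burklund, Hahn and Senger \cite[Theorem 1.1]{BHS}.

\begin{thm}\label{thm:main}
Suppose that $0\le d\le3$ and $k\ge137$, or that $d=0$ and $k\ge85$. If $M$ is a $(k-1)$-connected, almost closed $(2k+d)$-manifold, then $\partial M$ maps to zero in $\coker(J)_{2k+d-1}$, and so bounds a parallelizable manifold.
\end{thm}

Write $\BO\langle k\rangle$ for the $(k-1)$-connected cover of $\BO$ and $\MO\langle k\rangle$ for its Thom spectrum. The Pontryagin--Thom construction reduces Theorem \ref{thm:main} to a statement in homotopy theory.

\begin{thm}\label{thm:unit}
Let $k$ and $d$ be as in Theorem \ref{thm:main}, and let $m=2k+d-1$. The kernel of $\pi_m\bS\to\pi_m\MO\langle k\rangle$ is the image of $J$.
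\end{thm}

\begin{rmk}
The case $d=0$, $4\mid k$ of Theorem \ref{thm:unit} was conjectured by Galatius and Randal-Williams \cite{GRW} and proved for $k\ge128$ in \cite[Theorem 1.4]{BHS}. Some lower bound on $k$ is necessary. Burklund--Senger \cite{BS} and Senger--Zhang \cite{SZ} found all of the exceptions for $d=0$ and $d=1$ respectively, and \cite{Inertia} treats $d\ge3$. Our contribution is the proof, and we have not optimized the bounds.
\end{rmk}

\begin{rmk}
The proofs in \cite{BHS,Inertia,BS,SZ} follow a strategy of Stolz \cite{Stolz}. One shows that the kernel has high Adams filtration modulo the image of $J$, and then that classes of such high filtration lie in the image of $J$. These papers carry out the first step using synthetic spectra. For the second step, \cite{BHS} uses theorems of Davis--Mahowald and Gonz\'alez, and proves two further vanishing results. One is for the mod $8$ Moore spectrum. The other is for the $3$-local sphere, and passes through the Adams--Novikov and $\mathrm{BP}\langle1\rangle$-based spectral sequences.

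Of all this we keep only the theorem of Davis and Mahowald (Theorem \ref{thm:DM}). At $p=2$, Proposition \ref{prop:key} puts the problem in a form to which Bruner's estimate for extended powers applies directly, for all four values of $d$ at once. The authors of \cite[\S1.1]{BHS} noted that Bruner's work should be relevant, but did not see how to use it. At odd primes we abandon Stolz's strategy and use the Adams conjecture together with one polynomial identity.
\end{rmk}

\begin{rmk}
Several of our lemmas are borrowed, and are reproved here. Lemma \ref{lem:meta} is the second stage of a Goodwillie tower studied by Kuhn \cite{Kuhn}; its use in this problem is credited in \cite{BHS} to Lawson. Lemma \ref{lem:bar} is a form of \cite[Theorem 5.2]{BHS}. The idea that Stolz's filtration bound can be doubled is from \cite{BHS}, and the role of the extended square in doubling it is made explicit in \cite{Inertia}. Lemma \ref{lem:Bruner} is Bruner's, and Lemma \ref{lem:Stolz} is essentially Stolz's. To our knowledge, Proposition \ref{prop:key} and the argument of Section \ref{sec:odd} are new.
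\end{rmk}

\subsection{An outline of the paper}\

\noindent\textbf{Section \ref{sec:kernel}:} We bound the kernel of the unit map in terms of two auxiliary spectra $B$ and $C$ over $\bS$, which we are free to choose subject to a vanishing condition.

\noindent\textbf{Section \ref{sec:two}:} At $p=2$, we take $C$ to be a stage of the Adams tower.

\noindent\textbf{Section \ref{sec:odd}:} At odd $p$, we take $B=C$ to be an approximation to a connective cover of the image of $J$ spectrum.

\noindent\textbf{Section \ref{sec:proof}:} We deduce Theorems \ref{thm:main} and \ref{thm:unit}.

\subsection{Conventions}
Limits and colimits are homotopy invariant, and $\otimes$ is the smash product. A spectrum is \emph{$a$-connective} if its homotopy vanishes below degree $a$. We write $D_2X=(X\otimes X)_{hC_2}$, and $D_2^jX$ for the part lying over $\mathbb{RP}^j\subset BC_2$. Thus $D_2^0X=X\otimes X$ and $D_2^jX/D_2^{j-1}X=\Sigma^jX\otimes X$. The image of $J$ in $\pi_m\bS$ is denoted $\J_m$, and $\nu_p$ is the $p$-adic valuation.

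\section{The kernel of the unit map}\label{sec:kernel}

The goal of this section is Proposition \ref{prop:key}. Everything in it holds integrally, or after localizing at a prime. We begin with the metastable homotopy of the suspension spectrum of an infinite loop space.

\begin{lem}\label{lem:meta}
Let $Y$ be an $a$-connective spectrum, $a\ge2$, and let $G=\Omega^\infty Y$. Regard $A=\Sigma^\infty G$ as the augmentation ideal of the $\mathbb{E}_\infty$-ring $\Sigma^\infty_+G$. The multiplication $\xi\colon D_2A\to A$ lifts to the fiber $F$ of the counit $A\to Y$, and the cofiber of $D_2A\to F$ is $3a$-connective. In particular, for $i\le3a-2$ the map $\xi$ is injective on $\pi_i$, and
\[\pi_iA=\pi_iG\oplus\xi(\pi_iD_2A).\]
\end{lem}

\begin{proof}
The counit is naturally a map of non-unital $\mathbb{E}_\infty$-rings, where $Y$ has the zero multiplication. This gives a natural lift. If $Y$ is a finite sum of $a$-spheres, the multiplicative Snaith splitting \cite[\S VII.5]{LMS} identifies $A$ with the free non-unital $\mathbb{E}_\infty$-ring $\bigoplus_{n\ge1}(Y^{\otimes n})_{h\Sigma_n}$, and $F$ with the sum over $n\ge2$. In this case $D_2A$ and $F$ both consist of $D_2Y$ and $3a$-connective summands, so the claim holds. A general $Y$ is a sifted colimit of such sums, and $A$, $D_2A$ and $F$ preserve sifted colimits of connective spectra. The last sentence follows because $\pi_iG\to\pi_iA\to\pi_iY$ is an isomorphism.
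\end{proof}

\begin{ntn}
Fix $k\ge7$ and $m\le2k+2$. From now on,
\[Y=\Sigma^{-1}\tau_{\ge k}ko,\qquad G=\Omega^\infty Y,\qquad A=\Sigma^\infty G,\qquad I_k=\fib(\bS\to\MO\langle k\rangle).\]
The spectra $Y$ and $A$ are $(k-1)$-connective, so Lemma \ref{lem:meta} applies in degrees $i\le m$.

We work in the symmetric monoidal $\infty$-category $\mathrm{Sp}_{/\bS}$ of spectra over $\bS$. Its unit is terminal, so a tensor product projects to each of its factors. We write $\pr\colon X\otimes X'\to X$ for the first projection. For $X\in\mathrm{Sp}_{/\bS}$, let
\[[X]=\operatorname{im}(\pi_mX\to\pi_m\bS).\]
The kernel that we wish to compute is $[I_k]$.

The infinite loop map $J\colon G\to\mathrm{GL}_1\bS$ gives a map of $\mathbb{E}_\infty$-rings $\Sigma^\infty_+G\to\bS$. This makes $A$ a non-unital $\mathbb{E}_\infty$-algebra in $\mathrm{Sp}_{/\bS}$. The composite $\pi_mG\to\pi_mA\to\pi_m\bS$ is the classical $J$-homomorphism. We also write $\xi$ for the product $A\otimes A\to D_2A\to A$.
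\end{ntn}

\begin{lem}\label{lem:bar}
Let $Q$ be the coequalizer in $\mathrm{Sp}_{/\bS}$ of the maps $\pr,\xi\colon A\otimes A\to A$. There is a map $Q\to I_k$ over $\bS$, and $[Q]=[I_k]$.
\end{lem}

\begin{proof}
Let $R=\Sigma^\infty_+G=\bS\oplus A$. Then $\MO\langle k\rangle=(R/A)\otimes_R\bS$, where $R$ acts on $\bS$ through $J$ \cite{ABGHR}. Hence $I_k=A\otimes_R\bS$ as spectra over $R\otimes_R\bS=\bS$. Compute this tensor product by the bar construction. Its $1$-skeleton is $Q$. The remaining layers $\Sigma^sA^{\otimes(s+1)}$, $s\ge2$, are $(3k-1)$-connective, so $\pi_mQ\to\pi_mI_k$ is surjective.
\end{proof}

\begin{prop}\label{prop:key}
Let $V\to A$ be a map with $(k+4)$-connective cofiber, and let $V\to B\to C$ be maps over $\bS$. Suppose that both of the maps
\[\pr\colon V\otimes V\to V\qquad\text{and}\qquad V\otimes V\to B\otimes C\]
are zero on $\pi_{m-1}$. Then
\[[A]\subseteq\J_m+[D_2^4C]\qquad\text{and}\qquad[I_k]\subseteq\J_m+[B]+[D_2^4C].\]
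\end{prop}

\begin{proof}
The maps $V\otimes V\to A\otimes A$ and $D_2^4V\to D_2A$ have $(2k+3)$-connective cofibers. They are therefore bijective on $\pi_{m-1}$ and surjective on $\pi_m$. By Lemma \ref{lem:meta}, it follows that $D_2^4V\to A$ is injective on $\pi_{m-1}$, and that $[A]\subseteq\J_m+[D_2^4V]$. This proves the first inclusion.

For the second, consider the following commutative diagram over $\bS$:
\[
\begin{tikzcd}
A & A\otimes A \ar[l,"\pr"'] \ar[r,"\xi"] & A\\
V \ar[u]\ar[d] & V\otimes V \ar[l,"\pr"']\ar[r]\ar[u]\ar[d] & D_2^4V \ar[u,"\xi"']\ar[d]\\
B & B\otimes C \ar[l,"\pr"']\ar[r] & D_2^4C.
\end{tikzcd}
\]
The bottom right map is the composite $B\otimes C\to C\otimes C\to D_2^4C$. Let $W$ and $W'$ be the pushouts of the middle and bottom rows. The diagram gives maps $Q\leftarrow W\to W'$ over $\bS$, compatible with the Mayer--Vietoris boundary maps $\partial$.

Take $\alpha\in\pi_mQ$, and regard $u=\partial\alpha$ as an element of $\pi_{m-1}(V\otimes V)$. By exactness, $\xi(u)=\pr(u)$ in $\pi_{m-1}A$. Since $\pr(u)$ is already zero in $\pi_{m-1}V$, we have $\xi(u)=0$, and so $u$ also vanishes in $\pi_{m-1}D_2^4V$. Therefore $u=\partial\beta$ for some $\beta\in\pi_mW$.

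The difference between $\alpha$ and the image of $\beta$ in $\pi_mQ$ has zero boundary, so it comes from $\pi_mA$. The image of $\beta$ in $\pi_mW'$ also has zero boundary, by the second hypothesis, so it comes from $\pi_mB\oplus\pi_mD_2^4C$. Thus $\alpha$ maps into $[A]+[B]+[D_2^4C]$. We conclude by Lemma \ref{lem:bar} and the first inclusion.
\end{proof}

\section{The prime $2$}\label{sec:two}

\begin{cnv}
In this section spectra are $2$-local, and $k$, $d$ and $m=2k+d-1$ are as in Theorem \ref{thm:unit}. Let $H=\mathrm{H}\F_2$, and let $T_s=\fib(\bS\to H)^{\otimes s}$ be the Adams tower. Each $T_s$ is connective. A map to $\bS$ has \emph{filtration at least $s$} if it lifts to $T_s$.
\end{cnv}

\begin{prop}\label{prop:two}
At the prime $2$, we have $[I_k]\subseteq\J_m$.
\end{prop}

The one deep input is the following theorem, stated in the form in which it is also used in \cite[\S\S7, 15]{BHS}.

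\begin{thm}[{Davis--Mahowald \cite[Corollary 1.3]{DM}}]\label{thm:DM}
A class in $\pi_m\bS$ of filtration greater than
\[\tfrac{3}{10}m+4+\nu_2(m+1)+\nu_2(m+2)\]
lies in the subgroup generated by $\J_m$ and Adams's $\mu$-family.
\end{thm}

We need three lemmas. The first is a case of \cite[Theorem IV.5.2]{BMMS}; the proof below uses Deligne's d\'ecalage.

\begin{lem}[Bruner]\label{lem:Bruner}
If $X\to\bS$ has filtration at least $N$, then $D_2^jX\to\bS$ has filtration at least $2N-j$.
\end{lem}

\begin{proof}
Let $\Phi(X)$ be the cosimplicial spectrum $\mathrm{map}(X,H^{\otimes(\bullet+1)})$, so that $\Tot_{s-1}\Phi(X)=\mathrm{map}(X,\bS/T_s)$. A map $X\to\bS$ has filtration at least $s$ if and only if its class in $\pi_0\Tot\Phi(X)$ lifts to $\Tot\tau_{\ge s}\Phi(X)$. Indeed, $\Tot_{s-1}\tau_{\ge s}\Phi(X)$ is $1$-connective, while $\Tot\tau_{<s}\Phi(X)\to\Tot_{s-1}\tau_{<s}\Phi(X)$ is injective on $\pi_0$.

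As $H$ is an $\mathbb{E}_\infty$-ring, multiplication is a $C_2$-equivariant map
\[\tau_{\ge N}\Phi(X)\otimes\tau_{\ge N}\Phi(X)\to\tau_{\ge2N}\Phi(X\otimes X).\]
Squaring a lift of $X\to\bS$ therefore lifts $D_2X\to\bS$ to $(\Tot\tau_{\ge2N}\Phi(X\otimes X))^{hC_2}$. Now restrict from $BC_2$ to $\mathbb{RP}^j$. Taking the limit over $\mathbb{RP}^j$ turns $\Phi(X\otimes X)$ into $\Phi(D_2^jX)$, and lowers connectivity by at most $j$. We obtain a lift of $D_2^jX\to\bS$ to $\Tot\tau_{\ge2N-j}\Phi(D_2^jX)$.
\end{proof}

\begin{ntn}
Let $h(r)$ count the integers $1\le i\le r$ with $\pi_i\BO\ne0$, so that $h(r)\ge(r-1)/2$. Put $c=1$ if $d=0$ and $c=10$ otherwise, and put
\[\ell=\lfloor\log_2(2k+4)\rfloor,\qquad N=h(k-1)-\ell-c.\]
Let $V$ be an $m$-skeleton of $A$.
\end{ntn}

\begin{lem}[{cf.\ \cite[Satz 12.7]{Stolz}}]\label{lem:Stolz}
The composite $V\to A\to I_k\to I_4$ lifts to $I_4\otimes T_{N+c}$.
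\end{lem}

\begin{proof}
Stong \cite[Theorem A]{Stong} proved that, if $\pi_r\BO\ne0$, then $\BO\langle r\rangle\to K(\pi_r\BO,r)$ is surjective on mod $2$ cohomology below degree $2^{h(r)}$. So $\BO\langle r+1\rangle\to\BO\langle r\rangle$ is zero on reduced homology in that range. By the Thom isomorphism, $I_{r+1}\to I_r$ is zero on homology through degree $m$ whenever $\pi_r\BO\neq0$ and $h(r)>\ell$. There are $h(k-1)-\ell=N+c$ such $r$ with $4\le r<k$.

Each of these $r$ raises the filtration by one. Indeed, given $V\to I_{r+1}\otimes T_s$, the obstruction to lifting $V\to I_r\otimes T_s$ to $I_r\otimes T_{s+1}$ is the composite
\[V\to I_{r+1}\otimes T_s\otimes H\to I_r\otimes T_s\otimes H.\]
The second map is a map of $H$-modules that is zero on homotopy through degree $m$. Since $V$ has dimension at most $m$, the composite is null.
\end{proof}

\begin{lem}\label{lem:torsion}
The map $\pi_{m-1}(D_2A\otimes T_{N+c})\to\pi_{m-1}(D_2A\otimes T_N)$ is zero.
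\end{lem}

\begin{proof}
If $X$ is an $H$-module, then $X\otimes T_{s+1}\to X\otimes T_s$ is null. If $X$ is $m$-connective, then $\pi_{m-1}(X\otimes T_s)=0$. By induction, it suffices to give $D_2A$ a finite filtration in which at most $c$ layers are $H$-modules and the others are $m$-connective. The fiber of $D_2A\to D_2Y$ is $m$-connective, so we may do this for $D_2Y$ instead.

Filter $Y$ by its Postnikov layers $K_i=\Sigma^{k-1+i}\mathrm{H}(\pi_{k+i}ko)$, $0\le i\le3$, and the remainder $\tau_{\ge k+3}Y$. In the induced filtration of $D_2Y$, every layer is $m$-connective except possibly
\[K_0\otimes K_1,\quad K_0\otimes K_2,\quad K_0\otimes K_3,\quad K_1\otimes K_2,\quad D_2K_0,\quad D_2K_1.\]
One of the $K_i$ is an odd suspension of $\mathrm{H}\Z_{(2)}$, and the others are $H$-modules. So the four products are $H$-modules. We claim that $D_2K_i$, for $i=0,1$, requires at most $4-2i$ further $H$-modules.

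If $K_i$ is an $H$-module, use the skeletal filtration. Its layers $\Sigma^jK_i\otimes K_i$ are $H$-modules, and $D_2K_i/D_2^{3-2i}K_i$ is $m$-connective. Otherwise, the first four homotopy groups of $K_i\otimes K_i$ are $\Z_{(2)},0,\Z/2,0$, and $C_2$ acts on the first by a sign. By the homotopy orbit spectral sequence, the first four homotopy groups of $D_2K_i$ have orders at most $2,1,4,2$. The first $4-2i$ of these include all those below degree $m$, so a refinement of the Postnikov tower proves the claim.

The total is at most $4+4+2=10$. When $d=0$, only the bottom layer of $D_2K_0$ can fail to be $m$-connective.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:two}]
Lemma \ref{lem:Stolz} provides maps over $\bS$
\[V\to I_4\otimes T_{N+c}\to T_{N+c}\to T_N.\]
We first show that $V\otimes V\to V\otimes T_N$ is zero on $\pi_{m-1}$.

The spectrum $Y$ is a $ko$-module. The orientation $\MO\langle4\rangle=\mathrm{MSpin}\to ko$ of \cite{ABS} therefore splits the map $Y\to Y\otimes\MO\langle4\rangle$, and so $\pr\colon Y\otimes I_4\to Y$ is null. The composite
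\[V\otimes V\to A\otimes T_{N+c}\to Y\otimes T_{N+c}\]
factors through $Y\otimes I_4\otimes T_{N+c}\to Y\otimes T_{N+c}$, so it is null as well. By Lemma \ref{lem:meta}, the image in $\pi_{m-1}(A\otimes T_{N+c})$ of any class in $\pi_{m-1}(V\otimes V)$ comes from $\pi_{m-1}(D_2A\otimes T_{N+c})$. By Lemma \ref{lem:torsion}, it dies in $\pi_{m-1}(A\otimes T_N)=\pi_{m-1}(V\otimes T_N)$, as required.

Since $\pr\colon V\otimes V\to V$ factors through $V\otimes T_N$, both hypotheses of Proposition \ref{prop:key} hold with $B=V$ and $C=T_N$. As $[V]\subseteq[A]$, the two conclusions together give
\[[I_k]\subseteq\J_m+[D_2^4T_N].\]
By Lemma \ref{lem:Bruner}, classes in $[D_2^4T_N]$ have filtration at least $2N-4\ge k-2\ell-2c-6$. The bound in Theorem \ref{thm:DM} is at most $\frac{3}{10}(2k+2)+4+\ell$. So that theorem applies as soon as
\[2k>15\ell+10c+53.\]
For $c=10$, this holds when $\ell=8$ because $k\ge137$, and when $\ell\ge9$ because $2k\ge2^\ell-4$. For $c=1$, it holds when $\ell=7$ because $k\ge85$, and when $\ell\ge8$ because $2k\ge2^\ell-4$. Smaller values of $\ell$ do not occur.

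Thus $[I_k]$ lies in the subgroup generated by $\J_m$ and the $\mu$-family. The unit $\bS\to ko$ factors through $\MO\langle k\rangle$, so it kills $[I_k]$, which contains $\J_m$. It is injective on the subgroup of $\pi_m\bS$ generated by the $\mu$-family \cite{Adams}. Hence $[I_k]\subseteq\J_m$.
\end{proof}

\section{Odd primes}\label{sec:odd}

\begin{cnv}
In this section spectra and simply connected spaces are localized at an odd prime $p$, and $q=2p-2$.
\end{cnv}

\begin{prop}\label{prop:odd}
If $k\ge85$ and $m\le2k+2$, then $[I_k]\subseteq\J_m$ at the prime $p$.
\end{prop}

Rounding $k$ up to a multiple of $4$ does not change $\MO\langle k\rangle$ at $p$, so we assume that $4\mid k$. Then $Y\simeq\Sigma^{k-1}ko$. Let $x$ generate $\pi_{k-1}Y$. Through degree $2k+1$, the homotopy of $Y\otimes Y$ is generated over $\Z_{(p)}$ by the single class $x\otimes x$. We will kill this class by mapping $Y$ to a slightly less connected cover of the image of $J$ spectrum.

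We use the Adams conjecture only as a statement about spaces. We therefore need a model for $Y$, in the metastable range, that is functorial in the space $\Omega^\infty Y$.

\begin{cnstr}
For a pointed space $X$, the reduced diagonal gives a map $\Delta\colon\Sigma^\infty X\to\Sigma^\infty X\otimes\Sigma^\infty X\to D_2\Sigma^\infty X$. Let $\Prim(X)$ be its fiber.
\end{cnstr}

\begin{lem}\label{lem:prim}
Let $Z$ be an $a$-connective spectrum of finite type, $a\ge2$, and let $X=\Omega^\infty Z$. For $i\le3a-3$, the map $\pi_i\Prim(X)\to\pi_i\Sigma^\infty X$ is injective with image $\pi_iX$. In particular, $\Prim(X)\to Z$ is an isomorphism on $\pi_i$.
\end{lem}

\begin{proof}
Below degree $3a$, the mod $p$ homology of $D_2\Sigma^\infty X$ is spanned by classes $y\otimes y'$ with $y,y'\in\widetilde H_*X$ of degree less than $2a$. Such $y$ and $y'$ are primitive, so $\Delta\xi(y\otimes y')=2\,y\otimes y'$. Therefore $\Delta\xi$ has $3a$-connective cofiber, and is an isomorphism on $\pi_i$ for $i\le3a-2$. In these degrees $\Delta$ is surjective on homotopy, and its kernel is a complement to the image of $\xi$. The kernel contains $\pi_iX$, since the reduced diagonal of a sphere is null. By Lemma \ref{lem:meta}, $\pi_iX$ is also a complement, so the two are equal.
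\end{proof}

\begin{cnstr}[Sullivan's factorization of $J$]\label{cnstr:j}
Choose a positive integer $r$ generating $(\Z/p^2)^\times$, and let $\psi$ be the Adams operation $\psi^r$. It is a ring map on $ko$, acting on $\pi_{4i}$ by $r^{2i}$. Given a multiple $b$ of $4$ with $4\le b\le k$, put
\[K=\tau_{\ge b}ko,\qquad Y'=\fib(\psi-1\colon K\to K),\qquad G'=\Omega^\infty Y'.\]
Then $Y'$ is $(b-1)$-connective. The boundary map $\delta\colon\Sigma^{-1}K\to Y'$ restricts to a map $Y\to Y'$. We write $x'\in\pi_{k-1}Y'$ for the image of $x$.

The Adams conjecture \cite{Quillen,Sullivan} implies that the composite of maps of spaces
\[\Omega^\infty K\xrightarrow{\ \psi-1\ }\Omega^\infty K\xrightarrow{\ J\ }\mathrm{BGL}_1\bS\]
is null at $p$. A nullhomotopy gives a pointed map $\sigma\colon G'\to\mathrm{GL}_1\bS$ whose composite with $\Omega^\infty\delta$ is $J$. The adjoint of $\sigma-1$ makes $\Sigma^\infty G'$ a spectrum over $\bS$, and $A\to\Sigma^\infty G'$ a map over $\bS$. Since $\psi-1$ is injective on $\pi_*K$, the map $\delta$ is surjective on homotopy. Hence $\sigma(\pi_mG')\subseteq\J_m$.
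\end{cnstr}

The next lemma treats classes in $ko_*ko$ as polynomial functions, in the manner of Adams--Harris--Switzer \cite{AHS}. The point is that $\psi$ changes the $p$-adic logarithm by a constant.

\begin{lem}\label{lem:log}
Suppose that $k=nq$. Let $e=1+\nu_p(n)$ and $E=\lfloor3e/2\rfloor$, and assume that $E<n$. If $b=(n-E)q$, then $x'\otimes x'=0$ in $\pi_{2k-2}(Y'\otimes Y')$.
\end{lem}

\begin{proof}
Let $v$ generate $\pi_qko$; we may take $x$ to be the desuspension of $v^n$. We have $\psi v=Rv$, where $R=r^{p-1}=1+p\rho$ and $\rho$ is a $p$-local unit. Thus $\nu_p(R^n-1)=\nu_p(R^{2n}-1)=e$.

Write $u=v\otimes1$ and $w=1\otimes v$ in $\pi_q(ko\otimes ko)$. This group is torsion-free, since the integral homology of $ko$ is free and even through degree $q+1$. The mod $p$ reduction of $v$ comes from $\pi_q(\bS/p)$ \cite{Adams}, so $u$ and $w$ agree mod $p$. Hence there is a unique class $s$ with $ps=u-w$, and
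\[(\psi\otimes1)s=Rs+\rho w,\qquad(\psi\otimes\psi)s=Rs.\]

The spectrum $K\otimes K$ is a module over $ko\otimes ko$, compatibly with $\psi\otimes1$ and $1\otimes\psi$. Let $g=v^{n-E}\otimes v^{n-E}\in\pi_{2b}(K\otimes K)$. Define a $\Z_{(p)}$-linear map $\lambda$, from polynomials in $z$ of degree at most $E$ to $\pi_{2k-2}(Y'\otimes Y')$, by
\[\lambda(z^i)=(\delta\otimes\delta)(u^Ew^{E-i}s^ig).\]
Then $\lambda(1)=\pm x'\otimes x'$. Since $\delta\psi=\delta$, the map $\delta\otimes\delta$ is unchanged by precomposition with $\psi\otimes\psi$ or with $\psi\otimes1$. For every polynomial $\phi$ of degree at most $E$, these two facts read
\[R^{2n}\lambda(\phi)=\lambda(\phi),\qquad R^n\lambda\bigl(\phi(Rz+\rho)\bigr)=\lambda(\phi).\]
By the first, $\lambda(\phi)$ depends only on $\phi$ mod $p^e$. The second then says that $\lambda$ kills $\phi(Rz+\rho)-\phi(z)$.

Now consider the series
\[\phi(z)=\frac1p\log(1+pz)=\sum_{i\ge1}\frac{(-p)^{i-1}}{i}z^i.\]
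Its coefficients lie in $\Z_{(p)}$. Since $\nu_p(i)\le i/3$, the coefficient of $z^i$ is divisible by $p^e$ for $i>3e/2$. So $\phi$ is, modulo $p^e$, a polynomial of degree at most $E$. Because $1+p(Rz+\rho)=R(1+pz)$, we have
\[\phi(Rz+\rho)-\phi(z)=\frac1p\log R,\]
which is a $p$-adic unit. Therefore $\lambda(1)=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:odd}]
We first choose $b$ in Construction \ref{cnstr:j} so that
\begin{equation}\label{eq:b}
m\le3b-6\qquad\text{and}\qquad Y\otimes Y\to Y'\otimes Y'\text{ is zero on }\pi_{m-1}.
\end{equation}
If $m\ne2k-1$, then $\pi_{m-1}(Y\otimes Y)=0$ and we take $b=k$. If $q\nmid k$, we again take $b=k$: now $r^{k/2}-1$ is a unit, so $x'=0$.

It remains to consider $m=2k-1$ and $k=nq$. If $n\le3$, then $q>28$ and $m<6q<pq-2$. The $p$-local cokernel of $J$ vanishes below degree $pq-2$ \cite[Theorem 4.4.20]{Ravenel}, so there is nothing to prove. If $n\ge4$, define $e$, $E$ and $b$ as in Lemma \ref{lem:log}. We check that $3E\le9n/10$:
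\begin{itemize}
\item If $e=1$, then $E=1$ and $n\ge4$.
\item If $e=2$, then $E=3$ and $n\ge10$, because $p\mid n$ and $n\le9$ would force $k\le84$.
\item If $e\ge3$, then $n$ is a multiple of $p^{e-1}$, and $n\ne9$ for the same reason. So $n\ge5e$.
\end{itemize}
Thus $3b\ge21k/10\ge m+6$, and Lemma \ref{lem:log} gives \eqref{eq:b}.

We now apply Proposition \ref{prop:key} with $V=\Prim(G)$ and $B=C=\Prim(G')$. The cofiber of $V\to A$ is $D_2A$, which is $(k+4)$-connective. By Lemma \ref{lem:prim}, the compatible maps $V\to Y$ and $B\to Y'$ are isomorphisms on homotopy through degree $m$. So $V\otimes V\to B\otimes B$ is zero on $\pi_{m-1}$, by \eqref{eq:b}. The map $\pr\colon V\otimes V\to V$ is zero on $\pi_{m-1}$ as well: its source vanishes unless $m=2k-1$, in which case its target is $\pi_{2k-1}ko=0$. We obtain
\[[I_k]\subseteq\J_m+[B]+[D_2^4B].\]
Since $2$ is invertible, $B\otimes B\to D_2B$ is surjective on homotopy. Therefore
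\[[D_2^4B]\subseteq[D_2B]=[B\otimes B]\subseteq[B].\]
Finally, $[B]=\sigma(\pi_mG')\subseteq\J_m$ by Lemma \ref{lem:prim} and Construction \ref{cnstr:j}.
\end{proof}

\section{The proof of Theorem \ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:unit}]
Since $\pi_mG=\pi_m\mathrm{O}$, Lemma \ref{lem:bar} gives $\J_m\subseteq[A]\subseteq[I_k]$. The reverse inclusion may be checked one prime at a time, where it is Propositions \ref{prop:two} and \ref{prop:odd}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $m=2k+d-1$. As $M$ is $(k-1)$-connected, its stable normal bundle lifts to $\BO\langle k\rangle$. The restriction of this lift to $\partial M$ is nullhomotopic, because homotopy spheres are stably parallelizable \cite[Theorem 3.1]{KM} and $\pi_m\BO\langle k\rangle=\pi_m\BO$. A nullhomotopy is a framing of $\partial M$ whose underlying $\BO\langle k\rangle$-structure extends over $M$. By the Pontryagin--Thom construction, the framed bordism class of $\partial M$ lies in the kernel of $\pi_m\bS\to\pi_m\MO\langle k\rangle$. By Theorem \ref{thm:unit}, it lies in $\J_m$. So $\partial M$ maps to zero in $\coker(J)_m$, and belongs to $\mathrm{bP}_{m+1}$ by \cite[\S4]{KM}.
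\end{proof}

\end{document}
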